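\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cP}{\mathcal P}

\title[Thresholds in the Semi-Random Graph Process]{The Threshold of a Monotone Property in the Semi-Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semi-random graph process, a player builds a graph on $n$ vertices one edge at a time. One endpoint of each edge is uniformly random and the player chooses the other. The central problem is to find how many rounds an optimal player needs to reach a given monotone property.

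We solve this problem asymptotically for all monotone properties whose threshold is not too small in terms of the maximum degree $\Delta$ of their minimal graphs. To each graph $H$ we attach the value $T^*(H)$ of a deterministic scheduling problem. We prove that $n\min_{H\in\cP}T^*(H)$ is a sharp threshold for $\cP$ whenever this minimum is much larger than $\log\Delta+\sqrt{\min\{\Delta\log\Delta,\log n\}}$. As applications, we locate the thresholds of a wide class of irregular spanning graphs, and we determine the largest clique that can be built in $\gamma n\log n$ rounds through a single differential equation.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random graph process} was proposed by Michaeli and first analysed in~\cite{BHKPSS}. It starts with the empty graph $G_0$ on $[n]$, where $n\ge2$. In round $t$ a vertex $u_t$, the \textbf{square}, is drawn uniformly at random and independently of the past. The player answers with a vertex $v_t$, the \textbf{circle}, and $G_t=G_{t-1}+u_tv_t$. A \textbf{strategy} is a rule, possibly randomized, for choosing $v_t$ from $u_t$ and the history. We ignore loops and repeated edges, so the player is able to pass. A graph $H$ has been \textbf{built} once $G_t$ contains a copy of it.

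A \textbf{monotone property} is a non-empty family $\cP$ of graphs on $[n]$ that is closed under isomorphism and under adding edges. We call $m=m(n)$ a \textbf{sharp threshold} for $\cP$ if, for each fixed $\eps>0$, some strategy reaches $\cP$ within $(1+\eps)m$ rounds with probability $1-o(1)$, while no strategy does so within $(1-\eps)m$ rounds with probability bounded away from $0$.

Our results compare the process with a deterministic problem. Measure time in units of $n$ rounds, so that a typical vertex receives squares at rate $1$. A proportion of roughly $\exp(-\int I(\lambda(t))\,dt)$ of the vertices receive them at a higher rate $\lambda(t)$, where
\[
I(\lambda)=\lambda\log\lambda-\lambda+1 .
\]
The player can obtain such a vertex by trying many candidates and keeping a successful one. The drawback is that other vertices cannot be joined to it until it has been identified. The following definition records this trade-off.

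\begin{definition}
A \textbf{$T$-schedule} of a graph $H$ consists of an orientation of $H$ and, for each vertex $v$, a \textbf{selection time} $s_v\in[0,T]$ and an integrable \textbf{rate} $\lambda_v:[0,T]\to[1,\infty)$ that equals $1$ on $(s_v,T]$. We require that
\begin{equation}\label{eq:demand}
\big|\{w\in N^+(v): s_w\ge t\}\big|\le\int_t^T\lambda_v\qquad\text{for all $v$ and all $t\in[0,T]$,}
\end{equation}
where $N^+(v)$ is the set of out-neighbours of $v$. The \textbf{cost} of $v$ is $c_v=\int_0^TI(\lambda_v)$. A vertex is \textbf{early} if $s_v=0$ and \textbf{late} otherwise. The \textbf{weight} of the schedule is $\sum_{v\text{ late}}e^{c_v}$. Finally,
\[
T^*(H)=\inf\{T: H\text{ has a $T$-schedule of weight at most }n\},\qquad T^*(\cP)=\min_{H\in\cP}T^*(H).
\]
\end{definition}

A schedule restricts to any subgraph, and it extends to a longer time interval by using rate $1$. Throughout, $\Delta\ge2$ is a bound on the maximum degree, which may depend on $n$, and
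\[
\xi=\min\{\Delta\log\Delta,\ \log n\},\qquad \eta=\log\Delta+\sqrt\xi .
\]

\subsection{Main Results}

Gao, MacRury and Pra\l{}at~\cite{GMP} bounded the number of rounds needed for a Hamiltonian cycle. They also pointed to two broader problems: the optimal number of rounds for a general target graph, and which properties have sharp thresholds. We address both. Our first theorem says that every schedule can be carried out.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there is $C$ such that the following holds. If $H$ has at most $n$ vertices and maximum degree at most $\Delta$, and $T\ge\max\{T^*(H),C\eta\}$, then some strategy builds $H$ within $(1+\eps)Tn$ rounds with probability at least $1-\eps$.
\end{theorem}

Our second theorem says that no amount of adaptivity does better.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is $C$ such that the following holds for $T\ge C\sqrt\xi$. Under any strategy, with probability at least $1-\eps$, every subgraph $H$ of $G_{\lfloor Tn\rfloor}$ with maximum degree at most $\Delta$ satisfies $T^*(H)\le(1+\eps)T$.
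\end{theorem}

Every graph in $\cP$ contains an edge-minimal member of $\cP$, so the two theorems combine into our main result.

\begin{theorem}\label{thm:main}
Let $\cP$ be a monotone property whose edge-minimal graphs have maximum degree at most $\Delta$. If $T^*(\cP)/\eta\to\infty$, then $T^*(\cP)\,n$ is a sharp threshold for $\cP$.
\end{theorem}

In this range it is therefore asymptotically optimal to commit to a single graph of $\cP$ before the first round. Some hypothesis on the degrees is necessary. Every forest has $T^*\le1$, but some forests of maximum degree $\Delta$ need $\Omega(n\log\Delta)$ rounds~\cite{BGHK}. Since the constants in Theorems~\ref{thm:upper} and~\ref{thm:lower} do not depend on $n$, they also apply when $\Delta$ and $T$ are large constants. They do not determine the constant for Hamiltonicity, for which $T$ and $\eta$ are both small.

We give two applications in which $T^*$ can be computed. Let $\rho(H)$ be the maximum of $e(F)/v(F)$ over the non-empty subgraphs $F$ of $H$.

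\begin{corollary}\label{cor:density}
Let $H$ have at most $n$ vertices and maximum degree at most $\Delta$, and let $\rho=\rho(H)$. Suppose that $\rho/\eta\to\infty$, and that some subgraph $F$ on $ne^{-o(\rho)}$ vertices has $e(F)/v(F)=(1-o(1))\rho$. Then $\rho n$ is a sharp threshold for building $H$.
\end{corollary}

When the dense part of $H$ is smaller, late vertices become essential. For $t>0$ let $\ell(t)$ be the unique solution $\ell>t$ of $tI(\ell/t)=1$, and put $\ell(0)=0$. Let $\varphi$ be the solution of
\begin{equation}\label{eq:ode}
\varphi'(y)=1-\frac{\ell(\varphi(y))}{y},\qquad\varphi(0)=0 .
\end{equation}
Lemma~\ref{lem:ode} shows that $\varphi$ is well defined and is an increasing bijection of $[0,\infty)$.

\begin{theorem}\label{thm:clique}
Let $k\to\infty$ and $M\ge1$, put $x=\log(n/M)$, and suppose that $k/x\to\kappa\in(0,\infty)$. Then $\varphi(\kappa)\,xn$ is a sharp threshold for building $M$ disjoint copies of $K_k$. In particular, for fixed $\gamma>0$, the largest clique that can be built in $\gamma n\log n$ rounds has $(\varphi^{-1}(\gamma)+o(1))\log n$ vertices.
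\end{theorem}

Corollary~\ref{cor:density} and Theorem~\ref{thm:clique} are proved in Appendix~\ref{sec:applications}.

\subsection{Previous Results}

The optimal constant for minimum degree $k$ was found in~\cite{BHKPSS}. A fixed graph of degeneracy $d\ge2$ needs about $n^{(d-1)/d}$ rounds~\cite{BHKPSS,BMPR}. For Hamiltonian cycles, \cite{GMP} placed the constant between $1.26575$ and $2.01678$, and the upper bound was later lowered to about $1.817$~\cite{FGMPS}. A triangle factor can be built in $2.93n$ rounds~\cite{PS}. MacRury and Surya~\cite{MS} gave a general criterion for the existence of a sharp threshold, which does not locate the threshold.

The closest work concerns arbitrary targets of maximum degree $\Delta$. Ben-Eliezer, Gishboliner, Hefetz and Krivelevich~\cite{BGHK} showed that $(3\Delta/2+o(\Delta))n$ rounds suffice, and that $(\Delta/2+o(\Delta))n$ suffice when $\Delta=\omega(\log n)$. Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} obtained $(\Delta/2+o(\Delta))n$ for all large $\Delta$. This is optimal for regular spanning graphs. As $T^*(H)\le\lceil\Delta/2\rceil$, Theorem~\ref{thm:upper} recovers the same number of rounds, and Theorem~\ref{thm:main} replaces this worst-case value by the right value for each target in its range. Cliques of growing order were studied by Gamarnik, Kang and Pra\l{}at~\cite{GKP}. After $\Theta(n\log n)$ rounds their bounds differ by a constant factor, and Theorem~\ref{thm:clique} closes this gap.

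We use several ideas from these papers. Selecting vertices that happen to receive many squares is the method of~\cite{BHKPSS,GKP}. Repairing an embedding by swapping two vertices comes from~\cite{BGHK}. Our second stage is a variant of the bridging phase of~\cite{ACEKSS}, in which a replacement vertex first collects edges from its future neighbours and then supplies the remaining edges itself. The lower bound builds on an observation behind the lower bound of~\cite{GMP}: the player has no influence on the squares that a circle receives afterwards.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\subsection{Preliminaries}\label{sec:prelim}

We work in continuous time. Each vertex receives squares according to its own Poisson process of rate $1$, and $Z_v(t,t']$ counts the squares on $v$ during $(t,t']$. The number of rounds up to time $T$ is Poisson with mean $Tn$.

In both proofs $\eps\in(0,1/10)$ is fixed. Asymptotic notation and \textbf{with high probability} (w.h.p.) refer to $T/\eta\to\infty$ in this section, and to $T/\sqrt\xi\to\infty$ in Section~\ref{sec:lower}. All estimates are uniform in the other parameters, and $T\to\infty$ in both cases. We set
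\begin{equation}\label{eq:XK}
X=10\xi+T^{7/4},\qquad K=\lceil 3X/\log T\rceil,\qquad\text{so that}\qquad X=o(T^2),\quad K\log T=o(T^2).
\end{equation}

We use the inequality $I(1+u)\ge u^2/(2+u)$ for $u\ge0$, and two standard consequences of the exponential martingale of a counting process.
\begin{enumerate}
\item[(P1)] If a counting process exceeds its compensator by at least $a$ at a given time, and the compensator is always at most $\mu$, then we have witnessed an event of probability at most $e^{-\mu I(1+a/\mu)}\le e^{-a^2/(2\mu+a)}$.
\item[(P2)] Consider a Poisson process on an interval, of total mean at most $\mu$. With probability at least $1-e^{-a^2/(2\mu)}$, the number of points in every final subinterval is at least its mean minus $a$.
\end{enumerate}

The next two lemmas are used in both proofs. The first shows that a little extra time reduces the weight considerably.

\begin{lemma}\label{lem:inflate}
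If $H$ has a $T$-schedule of weight $A$ and $\sigma>0$, then it has a $(T+\sigma)$-schedule of weight at most $Ae^{-\sigma^2/(2T+\sigma)}$ in which no cost has increased.
\end{lemma}

\begin{proof}
Let $E_v=\int_0^T(\lambda_v-1)$. If $E_v\le\sigma$, reset $\lambda_v$ to $1$ and $s_v$ to $0$. Otherwise multiply $\lambda_v-1$ by $1-\sigma/E_v$. Each integral in~\eqref{eq:demand} loses at most $\sigma$, which the extra time restores, and the left side does not increase. In the second case the convexity of $I$ shows that the cost falls by at least $\sigma c_v/E_v$. By Jensen's inequality, $c_v\ge TI(1+E_v/T)\ge E_v^2/(2T+E_v)$. Hence the cost falls by at least $\sigma^2/(2T+\sigma)$.
\end{proof}

The second shows that a very small set of vertices can be added at the end of a schedule.

\begin{lemma}\label{lem:exceptional}
Let $H$ have maximum degree at most $\Delta$, and let $R\subseteq V(H)$ satisfy $|R|\le ne^{-X/2}$. If $H-R$ has a $T'$-schedule of weight $A$, then $H$ has a $(T'+1)$-schedule of weight at most $A+n$. The costs outside $R$ are unchanged, and the costs in $R$ are at most $X/2$.
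\end{lemma}

\begin{proof}
We may assume that $R\ne\emptyset$. Then $X\le2\log n$, which forces $\xi=\Delta\log\Delta$. Colour $H[R]$ properly with $1,\dots,\Delta+1$. Give a vertex $v$ of colour $i$ the selection time $s_v=T'+i/(\Delta+1)$. Its rate is $\Delta(\Delta+1)$ on $(s_v-1/(\Delta+1),s_v]$ and $1$ elsewhere. Orient each edge meeting $R$ away from the endpoint selected later. Then~\eqref{eq:demand} holds, and $c_v\le\Delta\log(\Delta(\Delta+1))\le3\Delta\log\Delta\le X/2$ for $v\in R$.
\end{proof}

\subsection{Proof Overview}

Add isolated vertices to $H$ so that it has $n$ vertices, and call them \textbf{roles}. The player assigns to each role a different vertex of $[n]$, its \textbf{holder}. An edge of $H$ is \textbf{missing} if the holders of its ends are not adjacent. A set of roles is a \textbf{cover} if it meets every missing edge. Put
\[
\sigma=\eps T,\qquad b=\lfloor\eps^2T/20\rfloor,\qquad\text{so that}\qquad b/\eta\to\infty .
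\]

The strategy has three stages. The first, $\mathtt{Select}$, follows a schedule and takes almost all of the time. It leaves a cover consisting of an exponentially small proportion of the roles. The second, $\mathtt{Repair}$, reduces this proportion to $e^{-b^2/2}$. The third, $\mathtt{CleanUp}$, removes what is left.

\subsection{A Selection Algorithm}

Start from a $(T+1)$-schedule of weight at most $n$. At most $ne^{-X}$ roles have cost above $X$. Apply Lemma~\ref{lem:exceptional} to them, and then apply Lemma~\ref{lem:inflate}. We obtain a $T_1$-schedule, where $T_1=T+2+\sigma$, in which all costs are at most $X$ and the weight is at most $2ne^{-\eps^2T/3}\le ne^{-6b}$.

Give each late role $v$ its own set of $\lceil e^{c_v+b}\rceil$ vertices, the \textbf{candidates} for $v$. There are at most $2ne^{-5b}$ candidates in total. Those that are not selected will need roles. For this purpose fix a set $W$ of early roles, pairwise at distance at least $5$ in $H$, whose size is the number of candidates minus the number of late roles. A greedy choice finds $W$, because at least $n/2$ roles are early and a ball of radius $4$ has at most $2\Delta^4$ roles. The vertices that are not candidates become the holders of the early roles outside $W$.

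A candidate $u$ for $v$ is \textbf{good} if $Z_u(t,s_v]\ge\int_t^{s_v}\lambda_v-\sigma$ for all $t\in[0,s_v]$. The algorithm $\mathtt{Select}$ runs until time $T_1+2\sigma$, as follows.
\begin{enumerate}
\item Suppose that a square lands on the holder of $v$, or on a candidate for $v$ before time $s_v$. Join this vertex to the holder of some out-neighbour of $v$, if there is such a holder to which it is not yet adjacent. In all other cases, pass.
\item At time $s_v>0$, a good candidate becomes the holder of $v$. If there is none, an arbitrary candidate for $v$ does.
\item At the end, the remaining candidates become the holders of the roles in $W$.
\end{enumerate}

\begin{lemma}\label{lem:select}
After $\mathtt{Select}$ there is a cover $B=W\cup B_1$, where the roles outside $W$ belong to $B_1$ independently, each with probability at most $e^{-5b}$.
\end{lemma}

\begin{proof}
Put a role $v\notin W$ into $B_1$ if it is late and has no good candidate, or if its holder $u$ violates
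\begin{equation}\label{eq:steady}
Z_u(t,T_1+2\sigma]\ge T_1-t+\sigma\qquad\text{for all }t\in[s_v,T_1].
\end{equation}
For different roles these events depend on the squares of disjoint sets of vertices, so they are independent.

Let $v\notin B$. Its holder $u$ satisfies $Z_u(t,T_1+2\sigma]\ge\int_t^{T_1}\lambda_v$ for all $t\le T_1$. Suppose that an edge from $v$ to a role outside $W$ is missing. Let $t$ be the last time at which a square on $u$ was passed, or $0$ if there is none. Each later square on $u$ built an edge to an out-neighbour $w$ with $s_w\ge t$, and the missing edge also leads to such an out-neighbour. Thus $t\le T_1$ and~\eqref{eq:demand} fails, a contradiction. So $B$ is a cover.

By (P2), condition~\eqref{eq:steady} fails with probability at most $\exp(-\sigma^2/(2T_1+4\sigma))\le e^{-6b}$. It remains to estimate the probability $p$ that a given candidate for $v$ is good. We have $\Lambda:=\int_0^{T_1}\lambda_v\le K$. Indeed, otherwise Jensen's inequality would give
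\[
c_v\ge\Lambda\log\frac{\Lambda}{eT_1}>\frac{K\log T}{3}\ge X .
\]
Let $Q$ be the law of a Poisson process of intensity $\lambda_v$ on $(0,s_v]$. By (P2) and~\eqref{eq:XK}, under $Q$ the candidate fails to be good with probability $\delta\le e^{-\sigma^2/(2K)}\le T^{-2}$. The relative entropy of $Q$ with respect to the process of rate $1$ is $c_v$. The data processing inequality therefore gives
\[
c_v\ge(1-\delta)\log(1/p)-\log2 .
\]
Since $\delta c_v=o(1)$, it follows that $p\ge e^{-c_v-1}$. Hence $v$ has no good candidate with probability at most $\exp(-e^{b-1})\le e^{-6b}$.
\end{proof}

\subsection{A Repair Algorithm}

By Markov's inequality, $|B|\le ne^{-3b}$ w.h.p., and we assume this from now on. Link two roles of $B$ if their distance in $H$ is at most $2$, and call the resulting components \textbf{clusters}. A cluster is \textbf{small} if it has fewer than $b$ roles. Write $N(D)$ for the set of roles outside a cluster $D$ that have a neighbour in $D$.

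Give each small cluster $2b$ \textbf{spare} roles, so that all spares are at distance at least $3$ from each other and from $B$. This can be done greedily, since $(2b+1)|B|(\Delta^2+1)\le n$. The sets $D\cup N(D)$ and the closed neighbourhoods of the spares are then pairwise disjoint. In describing $\mathtt{Repair}$ we identify each role with its holder. The following steps are performed for all small clusters $D$ at once.
\begin{enumerate}
\item For time $8b$, each vertex of $N(D)$ uses its squares to join the spares of $D$. Meanwhile, each neighbour of a spare of $D$ uses its squares to join the vertices of $D$. A vertex is \textbf{slow} if it receives fewer than $2b$ squares in this step.
\item For time $12b$, each spare of $D$ uses its squares to join the slow vertices of $N(D)$ and the other spares of $D$. A spare is \textbf{ready} if it receives at least $3b$ squares in this step and none of its neighbours is slow.
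\item Suppose that $N(D)$ has fewer than $b$ slow vertices and that at least $b$ spares of $D$ are ready. Then the roles of $D$ exchange holders with distinct ready spares.
\end{enumerate}

\begin{lemma}\label{lem:repair}
After $\mathtt{Repair}$, w.h.p.\ there is a cover of size at most $ne^{-b^2/2}$.
\end{lemma}

\begin{proof}
Suppose that the exchange takes place for $D$. The new holders of the roles in $D$ are adjacent to each other and to all holders of $N(D)$. The new holder of each spare used is adjacent to the holders of all neighbours of that spare. No other edge of $H$ is affected. So the roles in the clusters that were not exchanged form a cover $B'$.

A role in a cluster that is not small lies in a linked, connected set of $b$ roles of $B$. There are at most $(e\Delta^2)^b$ possible sets through a given role. In such a set, each role of $W$ is linked to a role outside $W$, and no role is linked to two roles of $W$. So at least half of the set lies in $B_1$. By Lemma~\ref{lem:select}, a given role lies in such a cluster with probability at most $(e\Delta^2)^be^{-5b^2/2}\le e^{-2b^2}$.

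Now condition on the outcome of $\mathtt{Select}$ and fix a small cluster $D$. By (P2), a vertex is slow with probability at most $e^{-2b}$, and the same bound holds for receiving fewer than $3b$ squares in the second step. By the disjointness noted above, the exchange fails with probability at most
\[
\binom{b\Delta}{b}e^{-2b^2}+\binom{2b}{b}\big((\Delta+1)e^{-2b}\big)^b\le e^{-b^2}.
\]
The lemma follows from Markov's inequality.
\end{proof}

\subsection{A Clean-up Algorithm}

Once the cover is small enough, each of its roles can be given so many spares that one of them receives $\Delta$ squares almost at once.

\begin{lemma}\label{lem:cleanup}
If there is a cover of size at most $(54\Delta^3)^{-2\Delta}n$, then $H$ can be completed in expected time at most $1$.
\end{lemma}

\begin{proof}
The algorithm $\mathtt{CleanUp}$ repeats the following step until the cover is empty. Let $B'$ be the current cover, and write $k=|B'|$ and $f=k/n$. Choose an independent set $B''\subseteq B'$ of size at least $k/(\Delta+1)$. Greedily choose at least $n/(4\Delta^2)$ roles that are pairwise at distance at least $3$, and at distance at least $2$ from $B'$. Assign $q=\lfloor1/(4\Delta^2f)\rfloor$ of them to each $v\in B''$ as its spares. The step lasts for time
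\[
\theta=e\Delta q^{-1/(2\Delta)}\le9\Delta f^{1/(2\Delta)}\le1 .
\]
During this time, if $w$ is a spare of $v$, the holder of $w$ joins the holders of the neighbours of $v$. The holders of the neighbours of $w$ join the holder of $v$. All these edges are built with probability at least
\[
\frac{e^{-\theta}\theta^\Delta}{\Delta!}\,(\theta e^{-\theta})^\Delta\ge\Big(\frac{\theta}{e\Delta}\Big)^{2\Delta}=\frac1q ,
\]
independently for different spares. Each $v\in B''$ that has a successful spare exchanges holders with one such spare. No two of the roles involved in exchanges are adjacent, so all edges at these roles are now present, and $v$ leaves the cover.

Each $v\in B''$ leaves with probability more than $1/2$. Hence $k$ falls by at least $k/(3\Delta)$ in expectation. The function $\Psi(k)=54\Delta^3(k/n)^{1/(2\Delta)}$ is concave, so it falls in expectation by at least $\Psi(k)/(6\Delta^2)\ge\theta$. The expected total time is therefore at most the initial value of $\Psi$, which is at most $1$.
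\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run $\mathtt{Select}$ and then $\mathtt{Repair}$, and recall that $b^2/\xi\to\infty$. If $\xi=\log n$, the cover of Lemma~\ref{lem:repair} is empty. If $\xi=\Delta\log\Delta$, then Lemma~\ref{lem:cleanup} applies, and w.h.p.\ $\mathtt{CleanUp}$ finishes within time $b$. The total time is at most $T_1+2\sigma+21b\le(1+4\eps)T$, during which w.h.p.\ at most $(1+5\eps)Tn$ rounds take place. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We read off a schedule from the play of an arbitrary strategy. W.h.p.\ the first $Tn$ rounds take place before time $(1+\eps)T$. After rescaling $T$ and $\eps$, it is therefore enough to study the graph $G$ present at time $T$. Let $X$ and $K$ be as in~\eqref{eq:XK}, and put $\sigma=\lceil\eps T\rceil$.

Orient each edge $e$ of $G$ from square to circle, according to the time $t_e$ at which it was first added. We select a vertex at the moment after which it no longer receives unusually many squares:
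\[
s_v=\sup\{t\in[0,T]: Z_v(t,T]\ge T-t+\sigma\},
\]
with $s_v=0$ if this set is empty. Thus
\begin{equation}\label{eq:after}
Z_v(s_v,T]\le T-s_v+\sigma,\qquad Z_v[t,T]\le T-t+\sigma\quad\text{for }t>s_v .
\end{equation}
Call an edge $e$ with head $w$ \textbf{premature} if $t_e<s_w$. A schedule does not allow such edges. Each of them is a successful bet on the future squares of its head, and the next lemma shows that a vertex almost never wins many such bets. It is the only place where we use that the player cannot see the future.

\begin{lemma}\label{lem:premature}
For each vertex $v$, with probability at least $1-2e^{-X}$, the vertex receives at most $K$ squares and has fewer than $\sigma$ premature out-edges.
\end{lemma}

\begin{proof}
By (P1), $v$ receives more than $K$ squares with probability at most $(eT/K)^K\le T^{-K/3}\le e^{-X}$.

Suppose that an edge $e$ with head $w$ is premature. Then $Z_w(t,T]\ge T-t+\sigma$ for some $t\in(t_e,T]$. With $j=\lfloor t\rfloor$ and $\tau=\max\{t_e,j\}$, we get
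\begin{equation}\label{eq:bet}
Z_w(\tau,T]\ge T-\tau+\sigma-1 .
\end{equation}
Fix indices $i_1<\dots<i_\sigma$ in $[K]$ and integers $j_1,\dots,j_\sigma\in[0,T]$. Let $w_m$ be the circle chosen for the $i_m$-th square on $v$, and let $\tau_m$ be the maximum of $j_m$ and the time of that square. Then $\tau_m$ is a stopping time at which $w_m$ is known. Consider the process that counts the squares on $w_m$ during $(\tau_m,T]$, summed over those $m$ for which $w_m\notin\{w_1,\dots,w_{m-1}\}$. This is a counting process, and its compensator at time $T$ is the sum of $(T-\tau_m)^+$ over these $m$, which is at most $\sigma T$.

If the $w_m$ are distinct and every pair $(w_m,\tau_m)$ satisfies~\eqref{eq:bet} with $\tau_m\le T$, then the process exceeds its compensator by at least $\sigma(\sigma-1)$. By (P1), this has probability at most
\[
\exp\Big(-\frac{\sigma(\sigma-1)^2}{2T+\sigma}\Big)\le e^{-\eps^3T^2/3}.
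\]
There are at most $(K(T+1))^\sigma=e^{O(T\log T)}$ choices of the indices and integers. Since $X=o(T^2)$, a union bound completes the proof.
\end{proof}

We now define the rates. Extend the Poisson process of each vertex $v$ to negative times. Put $a_0=T$, and let $a_j$ be the time of the $(j\sigma)$-th last square on $v$ before $T$. The \textbf{block} $[a_j,a_{j-1})$ contains exactly $\sigma$ squares, and the block lengths $d_j=a_{j-1}-a_j$ are independent. For $t\in[0,s_v]$ in the $j$-th block, let $\lambda_v(t)=\max\{1,\sigma/d_j\}$. For $t>s_v$, let $\lambda_v(t)=1$.

Let $J=\lfloor K/\sigma\rfloor+1$. If $v$ receives at most $K$ squares in $[0,T]$, then the first $J$ blocks cover $[0,T]$. In that case the cost of $v$ is at most
\[
C_v=\sum_{j=1}^Jg(d_j),\qquad\text{where }g(d)=\begin{cases}d\,I(\sigma/d)&\text{if }d<\sigma,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:cost}
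We have $\Pb[C_v>4X]\le e^{-X}$ and $\E\big[e^{C_v}\mathbf 1_{C_v\le4X}\big]=e^{o(T)}$.
\end{lemma}

\begin{proof}
On $(0,\sigma]$ the function $g$ decreases from $\infty$ to $0$. For $d<\sigma$, the event $d_j\le d$ says that a Poisson variable of mean $d$ is at least $\sigma$. By (P1), it has probability at most $e^{-g(d)}$. So $g(d_j)$ is stochastically dominated by an exponential variable of mean $1$, and
\[
\E\, e^{(1-\delta)C_v}\le\delta^{-J}\qquad\text{for }0<\delta<1 .
\]
Taking $\delta=1/2$ gives $\Pb[C_v>4X]\le2^Je^{-2X}\le e^{-X}$. Taking $\delta=1/(4X)$ bounds the truncated expectation by $e(4X)^J$. Finally, $J\log(4X)=O((K/\sigma+1)\log T)=o(T)$ by~\eqref{eq:XK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R$ be the set of vertices $v$ that violate the conclusion of Lemma~\ref{lem:premature} or have $C_v>4X$. By the two lemmas and Markov's inequality, w.h.p.
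\[
|R|\le ne^{-X/2}\qquad\text{and}\qquad\sum_{v\notin R}e^{C_v}\le ne^{o(T)} .
\]

We claim that the orientation, selection times and rates above form a $(T+4\sigma)$-schedule of $G-R$. Fix $v\notin R$ and $t\in[0,T]$. An interval $[t,s_v]$ consists of whole blocks and parts of at most two others, so $Z_v[t,s_v]\le\int_t^{s_v}\lambda_v+2\sigma$ when $t\le s_v$. Together with~\eqref{eq:after}, this gives
\[
Z_v[t,T]\le\int_t^T\lambda_v+3\sigma\qquad\text{for all }t\in[0,T].
\]
Let $w$ be an out-neighbour of $v$ with $s_w\ge t$. Either the edge $vw$ is premature, or it came from a square on $v$ during $[t,T]$. So there are at most $\int_t^T\lambda_v+4\sigma$ such out-neighbours. For $t>T$ there are none. This proves the claim.

Now let $H$ be any subgraph of $G$ with maximum degree at most $\Delta$. Restrict the schedule to $H-R$ and apply Lemma~\ref{lem:exceptional}. We obtain a $(T+4\sigma+1)$-schedule of $H$ of weight $ne^{o(T)}$. Lemma~\ref{lem:inflate} adds time $\sigma$ and multiplies the weight by $e^{-\Omega(T)}$, which brings it below $n$. Hence $T^*(H)\le T+5\sigma+1\le(1+6\eps)T$. As $\eps$ was arbitrary, the theorem follows.
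\end{proof}

\section{Conclusion and Open Problems}

Theorem~\ref{thm:main} reduces the threshold of a monotone property to a deterministic optimization problem, provided that $T^*$ is large compared with $\eta$. Its proof relies on a typical vertex receiving close to $T$ squares. This fails for perfect matchings and Hamiltonian cycles, and their optimal constants remain unknown. For the same reason, we answer the question of~\cite{GMP} on sharp thresholds for sparse graphs only when $T^*(H)/\eta\to\infty$.

The example of forests shows that the term $\log\Delta$ cannot be removed from the hypothesis. It would be interesting to know whether $T^*$ still gives the threshold when it lies between $\log\Delta$ and $\sqrt\xi$.

One can also try to evaluate $T^*$ for other natural properties. For example, if $T/\sqrt{\log n}\to\infty$, then Theorem~\ref{thm:lower} applies with $\Delta=n$ to the whole graph built by the player. An upper bound on the chromatic number of a graph with a $T$-schedule of weight at most $n$ would therefore bear directly on the colouring problem of~\cite{GKP}.

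\appendix

\section{Proofs of Corollary~\ref{cor:density} and Theorem~\ref{thm:clique}}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
By a theorem of Hakimi~\cite{Hakimi}, $H$ has an orientation with all out-degrees at most $\lceil\rho\rceil$. Making every vertex early shows that $T^*(H)\le\lceil\rho\rceil$.

Conversely, let $\rho_F=e(F)/v(F)$, and take a $T$-schedule of weight at most $n$ with $T<\rho_F$. Since $\sum_{v\in V(F)}e^{c_v}\le2n$, the average cost in $F$ is at most $\log(2n/v(F))=o(\rho)$. By~\eqref{eq:demand} with $t=0$, the average of $\int_0^T\lambda_v$ over $F$ is at least $\rho_F$. By Jensen's inequality, the average cost is thus at least
\[
TI(\rho_F/T)\ge\frac{(\rho_F-T)^2}{2\rho_F}.
\]
So $T^*(H)=(1+o(1))\rho$, and Theorem~\ref{thm:main} applies.
\end{proof}

We turn to cliques. The function $\ell$ is continuous on $[0,\infty)$. For $t>0$, implicit differentiation gives $\ell'(t)=(\lambda-1)/\log\lambda$ with $\lambda=\ell(t)/t>1$. Hence
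\begin{equation}\label{eq:ell}
1<\ell'(t)<\ell(t)/t .
\end{equation}
In particular, $h(t)=\ell(t)-t$ is increasing.

\begin{lemma}\label{lem:ode}
Equation~\eqref{eq:ode} has a unique continuous non-negative solution on $[0,\infty)$. It satisfies $0<\varphi(y)/y\le\varphi'(y)\le1$ for $y>0$. In particular, $\varphi(y)/y$ is non-decreasing.
\end{lemma}

\begin{proof}
The right side of~\eqref{eq:ode} is decreasing in $\varphi$. So the distance between two solutions cannot increase, which gives uniqueness.

For $\delta>0$, let $\psi$ solve the same equation on $[\delta,\infty)$ with $\psi(\delta)=0$. The function $D(y)=y-\ell(\psi(y))-\psi(y)$ is positive at $\delta$. As long as it is positive, we have $\psi'>\psi/y\ge0$. At a first zero of $D$ we would have $\psi'=\psi/(\ell(\psi)+\psi)$. Then $D'=1-(\ell'(\psi)+1)\psi'>0$ by~\eqref{eq:ell}, which is impossible. Thus $\psi/y<\psi'\le1$ throughout.

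Letting $\delta\to0$ and applying the Arzel\`a--Ascoli theorem gives a solution with $0\le\varphi/y\le\varphi'\le1$. It cannot vanish on an interval, because $\varphi(y)=0$ implies $\varphi'(y)=1$. Being non-decreasing, it is positive for $y>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $H$ consist of $M$ disjoint copies of $K_k$. Here $\eta=O(\sqrt{k\log k})=o(x)$. By Theorem~\ref{thm:main}, it suffices to show that $T^*(H)=T_0+o(x)$, where $y_i=i/x$ and $T_0=x\varphi(y_k)$.

\emph{Upper bound.} In each copy, number the vertices $1,\dots,k$ and put $t_i=\varphi(y_i)$. Give vertex $i$ the selection time $s_i=xt_i$, and the constant rate $\ell(t_i)/t_i$ before that time. Its cost is then exactly $x$. For $i<j$, orient the edge from $i$ to $j$ with probability $\varphi'(y_j)$. Otherwise, with probability $\ell(t_j)/y_j$, orient it from $j$ to $i$. All these choices are independent.

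Fix a vertex $j$. For $m\ge j$, its expected number of out-neighbours among $m,\dots,k$ is a Riemann sum for $x\int_{y_m}^{y_k}\varphi'$. It equals $T_0-s_m+o(x)$, uniformly in $j$ and $m$. For $m<j$, its expected number of out-neighbours among $m,\dots,j-1$ is
\[
x\,\ell(t_j)\Big(1-\frac{y_m}{y_j}\Big)\le x\,\ell(t_j)\Big(1-\frac{t_m}{t_j}\Big)=\int_{s_m}^{s_j}\lambda_j ,
\]
where we used that $\varphi(y)/y$ is non-decreasing. By Hoeffding's inequality and a union bound, there is an orientation in which all these counts are within $k^{2/3}$ of their expectations. This gives a $(T_0+o(x))$-schedule of $H$ of weight $Mke^x=kn$. Lemma~\ref{lem:inflate} with $\sigma=x^{2/3}$ reduces the weight below $n$.

\emph{Lower bound.} Take a $T$-schedule of weight at most $n$ with $T<T_0$. Some copy of $K_k$ has weight at most $n/M=e^x$, so all its costs are at most $x$. Number its vertices so that $s_1\le\dots\le s_k$. By Jensen's inequality, $\int_0^{s_i}\lambda_i\le x\ell(s_i/x)$. Hence vertex $i$ has out-degree at most $xh(s_i/x)+T$.

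Let $m$ be the largest index with $s_m\ge x\varphi(y_m)$, or $m=0$ if there is none. Then $m<k$, as $s_k\le T<T_0$. We count the edges that meet $\{m+1,\dots,k\}$ according to their tails.
\begin{itemize}
\item A vertex $i>m$ has $s_i<x\varphi(y_i)$, so it is the tail of at most $xh(\varphi(y_i))+T$ such edges.
\item A vertex $i\le m$ has rate $1$ after time $s_m$. By~\eqref{eq:demand}, it is the tail of at most $T-s_m\le T-x\varphi(y_m)$ such edges.
\end{itemize}
There are $\binom k2-\binom m2$ such edges. Dividing by $x^2$, we obtain
\[
\frac{y_k^2-y_m^2}{2}\le\int_{y_m}^{y_k}h(\varphi(y))\,dy+\frac{y_kT}{x}-y_m\varphi(y_m)+o(1).
\]
Equation~\eqref{eq:ode} can be written as $(y\varphi(y))'=y-h(\varphi(y))$. Integrating it over $[y_m,y_k]$ and substituting gives $y_k\varphi(y_k)\le y_kT/x+o(1)$. Therefore $T\ge T_0-o(x)$.

The statement about the largest clique is the case $M=1$, since $\varphi$ is continuous and strictly increasing.
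\end{proof}

\end{document}
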